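\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\arraystretch}{1.25}

\begin{document}

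\title[Hopf-Berger spheres and the Gauss-Codazzi equations]{Totally geodesic submanifolds of Hopf-Berger spheres and the Gauss-Codazzi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C40, Secondary 53C30, 53C35}
\keywords{Totally geodesic, Hopf fibrations, geodesic spheres, Cayley plane}

\begin{abstract}
We give a short proof of the classification, due to Olmos and Rodr\'{\i}guez-V\'azquez, of totally geodesic submanifolds of Hopf-Berger spheres. It rests on one formula for the derivative of the Jacobi operator, valid for the complex, quaternionic and octonionic fibrations alike. The proof also corrects the octonionic list: one of the homogeneous $15$-spheres contains a totally geodesic complex projective plane.
\end{abstract}

\maketitle

\section{Introduction}

The division algebras $\F\in\{\C,\H,\O\}$ give rise to the fibrations of spheres by great spheres that go back to Hopf~\cite{Hopf}:
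\[
\s S^{2n+1}\to\C\s P^n,\qquad \s S^{4n+3}\to\H\s P^n,\qquad \s S^{15}\to\O\s P^1\qquad(n\geq1).
\]
Multiply the metric of the unit sphere by $\tau>0$ along the vertical distribution $\Ver$, and leave it unchanged on the horizontal distribution $\Hor$. The results are the \emph{Hopf-Berger spheres} $\s S^{2n+1}_{\C,\tau}$, $\s S^{4n+3}_{\H,\tau}$ and $\s S^{15}_{\O,\tau}$, which we abbreviate to $\s S_{\F,\tau}$. We assume throughout that $\tau\neq1$. Then $\s S_{\F,\tau}$ is homothetic to a geodesic sphere in a rank one symmetric space $\bar M$, see Subsection~\ref{sub:spheres}.

This article has two aims. The first is to give a short proof of the classification of totally geodesic submanifolds of these spaces. The second is to supply an example that is missing from it.

Wolf~\cite{Wolf} determined the totally geodesic submanifolds of rank one symmetric spaces, and Torralbo and Urbano~\cite{TU} those of $\s S^{2n+1}_{\C,\tau}$ for $\tau<1$. The general problem was treated by Olmos and Rodr\'{\i}guez-V\'azquez~\cite{ORV}. Following them, we call a totally geodesic submanifold \emph{well-positioned} if each of its tangent spaces is the sum of a vertical and a horizontal subspace. Their first main theorem reads as follows. A subscript $\kappa$ in $\s S^k_\kappa$ or $\R\s P^k_\kappa$ is the sectional curvature.

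\begin{maintheorem}\label{th:1}
Regard $\s S_{\F,\tau}$ as a geodesic sphere of $\bar M$, and let $\Sigma$ be a submanifold of $\s S_{\F,\tau}$ of dimension $d\geq2$. If $\tau\geq1/2$ or $d\geq\dim\F$, then the following are equivalent:
\begin{enumerate}[\rm i)]
\item $\Sigma$ is complete and totally geodesic in $\s S_{\F,\tau}$.
\item $\Sigma=M\cap\s S_{\F,\tau}$, where $M$ is a complete totally geodesic submanifold of $\bar M$ of dimension $d+1$ through the center of the sphere.
\end{enumerate}
The proper submanifolds with these properties appear in Table~\ref{tab:1}. Each entry of the table with $\tau\geq1/2$ or $d\geq\dim\F$ represents exactly one congruence class of totally geodesic submanifolds.
\end{maintheorem}

\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
$\s S^{2n+1}_{\C,\tau}$ & $\s S^{2k+1}_{\C,\tau}$ $(1\leq k<n)$,\quad $\s S^k_1$ $(2\leq k\leq n)$\\ \hline
$\s S^{4n+3}_{\H,\tau}$ & $\s S^{4k+3}_{\H,\tau}$ $(1\leq k<n)$,\quad $\s S^{2k+1}_{\C,\tau}$ $(1\leq k\leq n)$,\quad $\s S^k_1$ $(2\leq k\leq n)$,\quad $\s S^k_{1/\tau}$ $(k=2,3)$\\ \hline
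$\s S^{15}_{\O,\tau}$ & $\s S^7_{\H,\tau}$,\quad $\s S^3_{\C,\tau}$,\quad $\s S^k_{1/\tau}$ $(2\leq k\leq7)$\\ \hline
\end{tabular}
\medskip
\caption{The well-positioned examples.}\label{tab:1}
\end{table}

This settles the case $\F=\C$. For the other two algebras there are further examples when $\tau<1/2$.

\begin{maintheorem}\label{th:2}
Up to congruence, the proper complete totally geodesic submanifolds of dimension at least two of $\s S^{4n+3}_{\H,\tau}$ are those in Tables~\ref{tab:1} and~\ref{tab:2}. Each entry is a single congruence class.
\end{maintheorem}

\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
$\s S^2_{4-4\tau}$, $\s S^3_{4-4\tau}$ & $\tau<1/2$\\ \hline
$\R\s P^2_{1-\tau}$ & $\tau=1/3$;\quad or $\tau<1/3$ and $n\geq2$\\ \hline
$\R\s P^3_{1-\tau}$ & $\tau=1/4$ and $n\geq2$;\quad or $\tau<1/4$ and $n\geq3$\\ \hline
\end{tabular}
\medskip
\caption{The examples in $\s S^{4n+3}_{\H,\tau}$ that are not well-positioned.}\label{tab:2}
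\end{table}

\begin{maintheorem}\label{th:3}
Up to congruence, the proper complete totally geodesic submanifolds of dimension at least two of $\s S^{15}_{\O,\tau}$ are those in Tables~\ref{tab:1} and~\ref{tab:3}. Each entry other than $\s S^3_{4-4\tau}$ is a single congruence class.
\end{maintheorem}

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
$\s S^k_{4-4\tau}$, $k=2,5,6,7$ & $\tau<1/2$ & \\ \hline
$\s S^3_{4-4\tau}$ & $\tau<1/2$ & congruence classes parametrized by $[0,1]$\\ \hline
$\s S^4_{4-4\tau}$ & $\tau<1/2$ & not an orbit of a group of ambient isometries\\ \hline
$\R\s P^2_{2/3}$ & $\tau=1/3$ & \\ \hline
$\C\s P^2$ & $\tau=1/3$ & Fubini-Study metric, curvature in $[2/3,8/3]$\\ \hline
\end{tabular}
\medskip
\caption{The examples in $\s S^{15}_{\O,\tau}$ that are not well-positioned.}\label{tab:3}
\end{table}

Theorems~\ref{th:2} and~\ref{th:3} are the other two main theorems of~\cite{ORV}, except for the last row of Table~\ref{tab:3}. That row is absent from the arXiv version of~\cite{ORV}, which is the version we have consulted and whose numbering we use. Remark~\ref{rem:cp2} describes the example and the step at which it was lost. To our knowledge it is new.

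The difficult point in~\cite{ORV} is to control a submanifold that is not well-positioned. It is first shown to be compact, by means of a structure theorem for bounded Killing fields. A study of closed geodesics and the theory of two-point homogeneous spaces then show that it is a rank one symmetric space. Finally, octonionic surfaces are reduced to quaternionic ones, and the polynomial equations imposed by $R$ and $\nabla R$ are solved in a Lie algebra basis.

We replace these steps by linear algebra in a single tangent space. The Gauss and Codazzi equations express the derivative of the Jacobi operator in terms of the shape operator (Lemma~\ref{lem:C}). Its eigenvalues are then read off from a $2\times2$ block, and they determine the invariant subspaces (Proposition~\ref{prop:key}). The three algebras are treated at once, and the equivalence in Theorem~\ref{th:1} uses no classification result. The tables follow from Wolf's list; for Tables~\ref{tab:2} and~\ref{tab:3} one only has to decide when a member of that list lies at constant distance from a point.

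No result of~\cite{ORV} is assumed, but we owe two ideas to that paper. One is the alternative in Theorem~\ref{th:alt}, including the role of the second fundamental form, see \cite[Theorems~4.4 and~5.7]{ORV}. The other is the use of the Jacobi operator of a horizontal vector to split a tangent space, see \cite[Lemma~4.1]{ORV}. Testing subspaces against the Jacobi operator and its derivative is an established method, see for instance~\cite{KNP,LR}. The identity~\eqref{eq:cyclic} below is classical, cf.~\cite{CV}.

The article is arranged as follows. Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:cartan} contains the main argument, and Theorem~\ref{th:1} is deduced in Section~\ref{sec:well}. In Section~\ref{sec:matrix} we describe the remaining submanifolds by Hermitian matrices. Theorems~\ref{th:2} and~\ref{th:3} are proved in Sections~\ref{sec:H} and~\ref{sec:O}.

\section{Preliminaries}\label{sec:prelim}

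\subsection{Totally geodesic submanifolds}
Submanifolds are connected, and immersed ones are identified with their images. We use $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$, and write $\ominus$ for the orthogonal complement. The \emph{Jacobi operator} and the \emph{Cartan operator} (cf.~\cite{LR}) of a vector $v$ are the self-adjoint maps
\[
R_vw=R(w,v)v,\qquad C_vw=(\nabla_vR)(w,v)v.
\]
A complete totally geodesic submanifold $\Sigma$ through $q$ equals $\exp_q(T_q\Sigma)$, and $T_q\Sigma$ is invariant under $R$ and $\nabla R$. In a symmetric space, conversely, the exponential image of any subspace invariant under the curvature tensor is a complete totally geodesic submanifold. See~\cite{BCO} for these facts.

\subsection{Rank one symmetric spaces}\label{sub:rankone}
Let $\bar M$ be the projective space $\F\s P^{n+1}$, and put $\epsilon=1$, or the hyperbolic space $\F\s H^{n+1}$, and put $\epsilon=-1$. Here $n=1$ if $\F=\O$. A bar marks the objects of $\bar M$, and the metric is scaled so that $1\leq\epsilon\sec\leq4$. Each unit vector $u$ lies in a unique $\F$-line $\F u$ of its tangent space, and $w\perp\F u$ implies $\F w\perp\F u$. The operator $\bar R_u$ equals $4\epsilon$ on $\F u\ominus\R u$ and $\epsilon$ on $(\F u)^\perp$. If $\epsilon=1$, all geodesics are closed of length $\pi$ and minimize up to length $\pi/2$. See \cite[Chapter~3]{Besse}.

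Wolf's theorem~\cite{Wolf} says that each complete totally geodesic submanifold of $\F\s P^{n+1}$ of dimension at least two is congruent to exactly one of the following:
\begin{itemize}
\item the standard $\K\s P^k$, where $\K\in\{\R,\C,\H,\O\}$, $\K\subset\F$ and $2\leq k\leq n+1$;
\item a great sphere $\s S^k_4$ of the projective line $\F\s P^1=\s S_4^{\dim\F}$, where $2\leq k\leq\dim\F$.
\end{itemize}
By duality the same holds in $\F\s H^{n+1}$, with the corresponding hyperbolic spaces.

\subsection{Hopf-Berger spheres as geodesic spheres}\label{sub:spheres}
Let $S=S_t(p)$ be the sphere of $\bar M$ with center $p$ and radius $t$, where $t<\pi/2$ if $\epsilon=1$. The $\F$-lines cut out the Hopf fibration on the unit sphere of $T_p\bar M$. For $\epsilon=1$, the Jacobi equation shows that $u\mapsto\overline{\exp}_p(tu)$ multiplies horizontal lengths by $\sin t$ and vertical lengths by $\sin t\cos t$. Thus $S$ is $\s S_{\F,\tau}$ with $\tau=\cos^2t$ and all lengths multiplied by $\sin t$. For $\epsilon=-1$ the functions are hyperbolic, and $\tau=\cosh^2t$. We work with the induced metric on $S$, and rescale only when writing down the tables. The Hopf fibration of $S$ is a Riemannian submersion with totally geodesic fibers.

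Let $\xi$ be the inner unit normal of $S$, let $A=-\bar\nabla\xi$ be the shape operator, and put $\alpha(x,y)=\langle Ax,y\rangle$. Then $\bar\nabla_xy=\nabla_xy+\alpha(x,y)\xi$. We have $\Ver=\F\xi\ominus\R\xi$ and $\Hor=(\F\xi)^\perp$. The same Jacobi fields give
\begin{equation}\label{eq:A}
A|_\Hor=a\Id,\qquad A|_\Ver=b\Id,\qquad a>0,\qquad b=a-\epsilon/a,
\end{equation}
where $(a,b)=(\cot t,2\cot2t)$ or $(\coth t,2\coth2t)$. In particular, $b<0$ if and only if $\tau<1/2$.

Write $D_v=\nabla_vA$, a self-adjoint operator. The equations of Gauss and Codazzi combine into
\begin{equation}\label{eq:GC}
\bar R(x,y)z=R(x,y)z-\alpha(y,z)Ax+\alpha(x,z)Ay+\langle D_xy-D_yx,z\rangle\,\xi.
\end{equation}
If $Y$ is a horizontal unit vector, then $\bar R_Y=\epsilon$ on $\F\xi$. By~\eqref{eq:GC}, $R_Yw=\bar R_Yw+aAw$ for tangent vectors $w\perp Y$. Since $\epsilon+ab=a^2$, we obtain:
\begin{equation}\label{eq:RY}
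R_Y|_\Ver=a^2\Id,\qquad\text{and the eigenvalues of $R_Y|_\Hor$ lie in $\{0,\ a^2+\epsilon,\ a^2+4\epsilon\}$.}
\end{equation}
So $\Ver$ is a full eigenspace of $R_Y$, and $S$ does not have constant curvature.

\section{The Cartan operator of a Hopf-Berger sphere}\label{sec:cartan}

In this section we compute $C_v$ and find the subspaces that it can leave invariant. We denote by $\Pi$ the orthogonal projection of $TS$ onto $\Ver$.

\begin{lemma}\label{lem:D}
If $X$ is vertical, then $D_X=0$. If $Y$ is a horizontal unit vector, then $J=D_Y$ maps $\Hor$ into $\Ver$, and maps $\Ver$ isometrically into $\Hor\ominus\R Y$. Moreover, $JY=0$, $J^2|_\Ver=\Id$ and $J^3=J$.
\end{lemma}

\begin{proof}
By~\eqref{eq:A}, $D_v=-(\epsilon/a)\nabla_v\Pi$. Differentiating $\Pi^2=\Pi$ shows that $\nabla_v\Pi$ maps $\Ver$ into $\Hor$ and $\Hor$ into $\Ver$. Being self-adjoint, it is determined by its values on vertical fields $Z$, and $(\nabla_v\Pi)Z$ is the horizontal part of $\nabla_vZ$. For vertical $v$ this vanishes, since the fibers are totally geodesic. For $v=Y$ it is O'Neill's tensor $\mathcal A_YZ$. In a Riemannian submersion with totally geodesic fibers one has $\mathcal A_YZ\perp Y$ and $|\mathcal A_YZ|^2=\langle R_YZ,Z\rangle$, see~\cite{ONeill}. Hence $JZ\perp Y$, and $|JZ|=|Z|$ by~\eqref{eq:RY}. The last three identities follow because $J$ is self-adjoint.
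\end{proof}

The lemma gives $\langle D_vv,v\rangle=0$ for every $v$. Therefore $\alpha(\dot\gamma,\dot\gamma)$ is constant along each geodesic $\gamma$ of $S$ and, by polarization,
\begin{equation}\label{eq:cyclic}
\langle D_xy,z\rangle+\langle D_yz,x\rangle+\langle D_zx,y\rangle=0;\qquad\text{in particular,}\quad\langle D_wv,v\rangle=-2\langle D_vv,w\rangle.
\end{equation}

\begin{lemma}\label{lem:C}
For all $v,w\in T_qS$,
\begin{equation}\label{eq:C}
\tfrac14\,C_vw=\alpha(v,v)D_vw-\langle D_vv,w\rangle Av-\alpha(v,w)D_vv.
\end{equation}
\end{lemma}

\begin{proof}
Extend $v$ and $w$ by parallel transport in $S$ along the geodesic with initial velocity $v$. By~\eqref{eq:GC}, $\langle R_vw,w\rangle=f+h$, where
\[
f=\alpha(v,v)\alpha(w,w)-\alpha(v,w)^2,\qquad h=\langle\bar R(w,v)v,w\rangle.
\]
As $\alpha(v,v)$ is constant,
\[
f'=\alpha(v,v)\langle D_vw,w\rangle-2\alpha(v,w)\langle D_vv,w\rangle.
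\]
As $\bar R$ is parallel, $\bar\nabla_vv=\alpha(v,v)\xi$ and $\bar\nabla_vw=\alpha(v,w)\xi$, we have
\[
h'=2\alpha(v,v)\langle\bar R(v,w)w,\xi\rangle+2\alpha(v,w)\langle\bar R(w,v)v,\xi\rangle.
\]
By~\eqref{eq:GC} and~\eqref{eq:cyclic}, the two curvature terms equal $\frac32\langle D_vw,w\rangle$ and $-3\langle D_vv,w\rangle$, respectively. Thus $h'=3f'$, and $\langle C_vw,w\rangle=4f'$. Both sides of~\eqref{eq:C} are therefore self-adjoint operators in $w$ with the same quadratic form.
\end{proof}

\begin{proposition}\label{prop:key}
Let $V\subset T_qS$ be a subspace of dimension at least two that is invariant under $R_v$ and $C_v$ for all $v\in V$. Then one of the following holds:
\begin{enumerate}[\rm a)]
\item $\Pi V\subset V$, and $D_vV\subset V$ for all $v\in V$.
\item $V\cap\Hor=V\cap\Ver=0$, the form $\alpha$ vanishes on $V\times V$, and $D_vV\perp V$ for all $v\in V$.
\end{enumerate}
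\end{proposition}

\begin{proof}
If $V\subset\Ver$, then a) holds by Lemma~\ref{lem:D}. Suppose that $V$ contains a horizontal unit vector $Y$. Since $\Ver$ is an eigenspace of $R_Y$, we get $\Pi V\subset V$. For every such $Y$, formula~\eqref{eq:C} reads $C_Y=4aD_Y$, while $D_X=0$ for vertical $X$. So a) holds again.

Assume from now on that $V\cap\Hor=0$ and $V\not\subset\Ver$. A unit vector $v\in V$ that is not vertical can be written as $v=cY+sX$, with unit vectors $Y\in\Hor$, $X\in\Ver$ and $c,s>0$. Put
\[
J=D_Y,\qquad u=cX-sY,\qquad E=\spann\{Y,X,JX\},\qquad\lambda=\alpha(v,v)=b+(a-b)c^2.
\]
Then $v,u,JX$ is an orthonormal basis of $E$, the space $E$ is invariant under $J$, and
\begin{equation}\label{eq:Av}
D_v=cJ,\qquad D_vv=cs\,JX,\qquad Av=\lambda v+(b-a)cs\,u.
\end{equation}
Substitute this into~\eqref{eq:C}, and use $\lambda X-sAv=ac\,u$, $Ju=cJX$ and $\lambda-(b-a)s^2=a$. The result is
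\begin{equation}\label{eq:block}
C_vv=0,\qquad C_v(JX)=4ac^2u,\qquad C_vu=4ac^2JX,\qquad C_v=4c\lambda J\ \text{ on }E^\perp.
\end{equation}
Hence $C_v$ has the eigenvalues $\pm4ac^2$ on the plane $P=\spann\{u,JX\}$, and its eigenvalues on $P^\perp$ lie in $\{0,\pm4c\lambda\}$. Note also that $V\cap P=0$. Otherwise $V\cap E$ would contain a plane, which would meet the horizontal plane $\spann\{Y,JX\}$ of the $3$-space $E$ in a nonzero vector.

\emph{Step 1: the restriction $\alpha_V$ of $\alpha$ to $V$ is a multiple of the metric.} If not, $\alpha(v,v)$ takes infinitely many values on the unit sphere of $V$, which is connected. The conditions $c=0$ and $\lambda^2=a^2c^2$ each hold for only finitely many values of $\lambda$, since $c^2=(\lambda-b)/(a-b)$. So we can choose $v$ such that $c\neq0$, $|\lambda|\neq ac$, and $\lambda$ is not an eigenvalue of $\alpha_V$. Then $C_v$ has no eigenvalue in common on $P$ and $P^\perp$, so the orthogonal projection onto $P$ is a polynomial in $C_v$. It therefore maps $V$ into $V\cap P=0$, and $V\perp u$. By~\eqref{eq:Av}, $\alpha(v,w)=\lambda\langle v,w\rangle$ for all $w\in V$. Thus $\lambda$ is an eigenvalue of $\alpha_V$, a contradiction.

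\emph{Step 2: this multiple is zero.} By Step~1, $\lambda$ and $c>0$ are the same for all unit vectors $v\in V$. In particular $V\cap\Ver=0$, and~\eqref{eq:Av} gives $u\perp V$. Since $C_v$ preserves $V^\perp$, we deduce from~\eqref{eq:block} that $JX\perp V$. Hence $\langle D_vv,w\rangle=0$ for all $v,w\in V$. By~\eqref{eq:cyclic} also $\langle D_wv,v\rangle=0$, and polarization gives $D_wV\perp V$ for all $w\in V$.

Now take orthonormal $v,w\in V$. By~\eqref{eq:C}, the vector $C_vw=4\lambda D_vw$ lies in $V\cap V^\perp=0$. But the horizontal part of $D_vw$ is $cJ\Pi w$, which is nonzero because $w\notin\Hor$. Therefore $\lambda=0$, and b) holds.
\end{proof}

\section{The two kinds of totally geodesic submanifolds}\label{sec:well}

The two cases of Proposition~\ref{prop:key} correspond to two ways of producing examples from $\bar M$.

First, let $M\subset\bar M$ be complete and totally geodesic, with $p\in M$ and $\dim M\geq2$. As $M=\overline{\exp}_p(T_pM)$, the intersection $M\cap S$ is the geodesic sphere of radius $t$ of $M$, and $\xi$ is tangent to $M$ along it. If $x,y$ are fields tangent to $M\cap S$, then $\nabla_xy=\bar\nabla_xy-\alpha(x,y)\xi$ and $Ax=-\bar\nabla_x\xi$ are tangent to both $M$ and $S$. So $M\cap S$ is totally geodesic in $S$, and it is well-positioned because $a\neq b$.

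Second, let $N\subset S$ have positive dimension and be totally geodesic in $\bar M$. Then $N$ is totally geodesic in $S$, and $\alpha$ vanishes on $TN$. If $\tau<1/2$, then $a,b\neq0$, so $N$ is not well-positioned.

\begin{theorem}\label{th:alt}
Let $\Sigma$ be a complete totally geodesic submanifold of $S$ of dimension $d\geq2$. Then exactly one of the following holds:
\begin{enumerate}[\rm a)]
\item $\Sigma$ is well-positioned, and $\Sigma=M\cap S$ for a complete totally geodesic submanifold $M$ of $\bar M$ of dimension $d+1$ with $p\in M$.
\item $\Sigma$ is not well-positioned, $\Sigma$ is totally geodesic in $\bar M$, $\tau<1/2$ and $d<\dim\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $q\in\Sigma$ and apply Proposition~\ref{prop:key} to $V=T_q\Sigma$.

In case a), we claim that $W=V\oplus\R\xi$ is invariant under $\bar R$. Let $x,y,z\in V$ and $\nu\perp W$. Since $V$ is invariant under $R$ and $A$, equation~\eqref{eq:GC} gives $\langle\bar R(x,y)z,\nu\rangle=0$. Next, $\langle D_xy,\nu\rangle=\langle D_x\nu,y\rangle=0$ for all $x,y\in V$, and so $\langle D_\nu x,y\rangle=0$ by~\eqref{eq:cyclic}. Hence~\eqref{eq:GC} shows that $\bar R$ vanishes on the four arguments $x,y,\nu,\xi$, taken in any order. Finally, $\bar R(x,\xi)\xi=\epsilon(x+3\Pi x)\in V$. This proves the claim. Thus $M=\overline{\exp}_q(W)$ is totally geodesic, and it contains $p=\overline{\exp}_q(t\xi)$. The complete totally geodesic submanifolds $M\cap S$ and $\Sigma$ of $S$ have the same tangent space at $q$, so they coincide.

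In case b), equation~\eqref{eq:GC} gives $\bar R=R$ on $V$, so $\overline{\exp}_q(V)$ is totally geodesic in $\bar M$. Along a geodesic $\gamma$ of $\Sigma$ starting at $q$, the constant $\alpha(\dot\gamma,\dot\gamma)$ is zero, so $\gamma$ is a geodesic of $\bar M$. Hence $\Sigma=\overline{\exp}_q(V)$. Since $V\cap\Hor=0$, we have $d\leq\dim\Ver=\dim\F-1$. Lastly, $ac^2+bs^2=0$ with $c\neq0$ forces $b<0$, that is, $\tau<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
The hypothesis excludes case b) of Theorem~\ref{th:alt}, so i) implies ii). The converse was shown at the beginning of this section.

We now list the intersections $M\cap S$, for any $\tau$. They are the geodesic spheres of radius $t$ in the spaces of Wolf's list. After rescaling as in Subsection~\ref{sub:spheres}, the spaces $\C\s P^{k+1}$, $\H\s P^{k+1}$, $\R\s P^{k+1}$ and $\s S^{k+1}_4$ give $\s S^{2k+1}_{\C,\tau}$, $\s S^{4k+3}_{\H,\tau}$, $\s S^k_1$ and $\s S^k_{1/\tau}$, respectively, and so do their duals. This is Table~\ref{tab:1}.

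No two entries in a row are isometric. Indeed, $1\neq1/\tau$, Hopf-Berger spheres are not round, and by what we have just proved a quaternionic one contains a totally geodesic $\s S^3_{1/\tau}$ while a complex one does not. Hence, if $M_1\cap S$ and $M_2\cap S$ are isometric, Wolf's theorem provides an isometry $g$ of $\bar M$ with $gM_1=M_2$. Compose $g$ with the geodesic symmetry at the midpoint of a geodesic of $M_2$ from $gp$ to $p$. The resulting isometry fixes $p$ and maps $M_1\cap S$ onto $M_2\cap S$.
\end{proof}

\section{Totally geodesic submanifolds at constant distance from a point}\label{sec:matrix}

Table~\ref{tab:1} and the uniqueness of its entries were obtained for every $\tau$. It remains to treat case b) of Theorem~\ref{th:alt}. So let $\tau<1/2$ and $\bar M=\F\s P^{n+1}$, with $\F\in\{\H,\O\}$. We must classify, up to isometries of $\bar M$, the pairs $(N,p)$ in which $N$ is complete and totally geodesic in $\bar M$ and $N\subset S_t(p)$. We shall put $N$ in standard position and solve for $p$. Passing from $S$ to $\s S_{\F,\tau}$ multiplies curvatures by $\sin^2t=1-\tau$.

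We use the following model, see \cite[Chapter~3]{Besse} and~\cite{Baez,Harvey}. The points of $\bar M$ are the Hermitian matrices $zz^*$, where $z=(z_0,\dots,z_{n+1})$ is a unit column vector over $\F$; if $\F=\O$, we require $z_2\in\R$. The distance is given by
\[
\cos^2d(x,y)=\langle x,y\rangle:=\sum\nolimits_{i,j}\langle x_{ij},y_{ij}\rangle,\qquad\text{so that}\qquad S_t(p)=\{x\in\bar M:\langle p,x\rangle=\tau\}.
\]
For $\F=\H$, the group $\s{Sp}_{n+2}$ acts isometrically by conjugation. For $\F=\O$, the isometry group is $\s F_4$, and it contains $\s G_2=\operatorname{Aut}\O$ acting on the entries. The standard $\K\s P^k$ consists of the points with entries in $\K$ that vanish outside the upper left block of size $k+1$. We write $\ell=\F\s P^1$, and $e_i$ for the diagonal point whose $i$th entry is $1$. The map $x\mapsto(x_{00}-x_{11},2x_{01})$ is a homothety of $\ell$ onto the unit sphere of $\R\oplus\F$. Finally, $\bi,\bj,\bk$ are the quaternion units, and $\bl\in\O\ominus\H$ is a unit vector.

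\begin{lemma}\label{lem:spheres}
Let $p_\tau=zz^*$ with $z=(\sqrt{2\tau},0,\sqrt{1-2\tau},0,\dots,0)$. Then $\ell\cap S_t(p_\tau)$ is the equator $L=\{x\in\ell:x_{00}=1/2\}$. If $N$ is a great sphere of $\ell$ and $N\subset S_t(p)$, then some isometry preserving $\ell$ maps $p$ to $p_\tau$ and $N$ into $L$.
\end{lemma}

\begin{proof}
An isometry preserving $\ell$ moves $p$ to a point with $z=(\sqrt\rho,0,\sqrt{1-\rho},0,\dots,0)$, where $0\leq\rho\leq1$. For $\F=\H$, use $\s{Sp}_2\times\s{Sp}_n$. For $\F=\O$, use the isotropy group at $e_2$, which preserves $\ell=\{x:\langle e_2,x\rangle=0\}$ and is transitive on the points at any given distance from $e_2$. Now $\langle p,x\rangle=\rho\,x_{00}$ on $\ell$. The antipodal map of $\ell$ preserves $N$ and interchanges $x_{00}$ and $x_{11}=1-x_{00}$. So $N\subset S_t(p)$ if and only if $\rho=2\tau$ and $x_{00}=1/2$ on $N$.
\end{proof}

Through $x\mapsto2x_{01}$, the great $k$-spheres of $L$ correspond to the real $(k+1)$-planes of $\F$.

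\begin{lemma}\label{lem:proj}
Let $p=zz^*$. Then $\K\s P^k\subset S_t(p)$ if and only if
\[
|z_i|^2=\tau\quad(0\leq i\leq k),\qquad z_i\perp\K z_j\quad(0\leq i,j\leq k,\ i\neq j).
\]
\end{lemma}

\begin{proof}
The inclusion means that the linear form $x\mapsto\langle p,x\rangle-\tau\tr x$ vanishes on $\K\s P^k$, hence on its linear span. This span consists of all Hermitian matrices of size $k+1$ over $\K$. So the conditions are $p_{ii}=\tau$ and $p_{ij}\perp\K$ for distinct $i,j\leq k$. It remains to note that $p_{ij}=z_i\bar z_j$ and $\langle z_i\bar z_j,y\rangle=\langle z_i,yz_j\rangle$.
\end{proof}

\section{The quaternionic Hopf-Berger spheres}\label{sec:H}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We go through Wolf's list. By Lemma~\ref{lem:spheres}, the spheres that occur are the great spheres of $L\cong\s S^3$. For unit quaternions $g,h$, the matrix $\diag(g,h,g,1,\dots,1)$ fixes $p_\tau$ and acts on $L$ by $x_{01}\mapsto gx_{01}\bar h$. These maps form $\s{SO}_4$, so there is one class in each of the dimensions $2$ and $3$.

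Suppose next that $\K\s P^k\subset S_t(p)$ with $k\geq2$. By Lemma~\ref{lem:proj}, the subspaces $\K z_0,\dots,\K z_k$ of $\H$ are nonzero and mutually orthogonal. Hence $\K=\R$ and $k\in\{2,3\}$. The other $n+1-k$ coordinates of $z$ form a vector $z'$ with $|z'|^2=1-(k+1)\tau$. So a solution exists exactly when $\tau=1/(k+1)$ and $n\geq k-1$, or $\tau<1/(k+1)$ and $n\geq k$. This is Table~\ref{tab:2}.

For uniqueness, multiplying $z$ on the right by a unit quaternion does not change $p$. Multiplying it on the left, or changing the sign of $z_k$, is an isometry that preserves $\R\s P^k$. These operations bring $z_0,\dots,z_k$ to the first $k+1$ terms of $\sqrt\tau\,(1,\bi,\bj,\bk)$. Then $\s{Sp}_{n+1-k}$, which fixes $\R\s P^k$ pointwise, brings $z'$ to a prescribed vector of the same length.
\end{proof}

\section{The octonionic Hopf-Berger spheres}\label{sec:O}

We need the following standard facts about the octonions, see~\cite{Baez,Harvey,HL}.
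\begin{enumerate}[(O1)]
\item $\s G_2$ is transitive on \emph{basic triples}, that is, on orthonormal triples $(y_1,y_2,y_3)$ of imaginary octonions with $y_3\perp y_1y_2$.
\item The subgroup of $\s F_4$ fixing $e_0,e_1,e_2$ is $\s{Spin}_8$. It acts on the entries $x_{01},x_{02},x_{12}$ by its three irreducible $8$-dimensional representations. The stabilizer of a nonzero vector in one of them is a copy of $\s{Spin}_7$ that acts on the other two by the spin representation.
\item The spin representation of $\s{Spin}_7$ can be identified with $\O$ so that it preserves the Cayley $4$-form $\Phi$, which satisfies $|\Phi(1,\bi,\bj,y)|=|\langle\bk,y\rangle|$. The group is transitive on orthonormal triples. The stabilizer of $(1,\bi,\bj)$ fixes $\bk$ and is transitive on the unit sphere of $\O\ominus\H$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:3}]
\emph{Projective planes.} By Lemma~\ref{lem:proj}, $\K\s P^2\subset S_t(p)$ if and only if $\tau=1/3$ and $z=\frac1{\sqrt3}(u,w,1)$, up to sign, where $u,w$ are unit octonions with
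\[
w\perp\K,\qquad u\perp\K+\K w.
\]
There is no solution for $\K=\O$. There is none for $\K=\H$ either, since then $\H+\H w=\O$. For $\K=\R$ the condition says that $(w,u)$ is an orthonormal pair of imaginary octonions. For $\K=\C$ it says that $(\bi,w,u)$ is a basic triple. In both cases solutions exist, and by (O1) any two are related by an element of $\s G_2$ that preserves $\K$. This gives the last two rows of Table~\ref{tab:3}.

\emph{Spheres.} By Lemma~\ref{lem:spheres}, we may take $p=p_\tau$, and the spheres that occur are the great spheres of $L\cong\s S^7$. The list of isometry types is now complete.

To decide congruence, we first check that every isometry $f$ of $S$ extends to $\bar M$. As $4-4\tau\neq1/\tau$, the Hopf fibers are the only totally geodesic submanifolds of type $\s S^7_{1/\tau}$. Hence $f$ preserves $\Pi$, $A$ and $D$. By~\eqref{eq:GC} and the formula for $\bar R_\xi$, its differential at a point, extended by $\xi\mapsto\xi$, preserves $\bar R$. Since $\bar M$ is a simply connected symmetric space, this map is the differential of an isometry of $\bar M$, which fixes $p$ and extends $f$.

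Two points of $\O\s P^2$ lie on a unique projective line. So an isometry fixing $p_\tau$ that maps one great sphere of $L$ of positive dimension onto another must preserve $\ell$. It then fixes $e_2$. It also fixes $e_0$ and $e_1$, where $\langle p_\tau,\cdot\rangle|_\ell$ attains its extrema. The only nonzero entry of $p_\tau$ above the diagonal is $(p_\tau)_{02}$. Thus, by (O2), the isometries preserving $p_\tau$ and $\ell$ form a group $\s{Spin}_7$, which acts on $x_{01}$ by the spin representation. Consequently, the congruence classes of $k$-spheres are the orbits of $\s{Spin}_7$ on $(k+1)$-planes in this representation.

By (O3) there is a single orbit of $j$-planes for $j\leq3$, and hence for $j\geq5$ by passing to orthogonal complements. Also by (O3), each $4$-plane is equivalent to
\[
\spann\{1,\ \bi,\ \bj,\ \cos\theta\,\bk+\sin\theta\,\bl\},\qquad0\leq\theta\leq\pi/2,
\]
and these planes are distinguished by the invariant $|\Phi|=\cos\theta\in[0,1]$.

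Finally, let $U$ be a $5$-plane and let $y_1,y_2,y_3$ be an orthonormal basis of $U^\perp$. The linear form $\Phi(y_1,y_2,y_3,\cdot)$ is nonzero and vanishes on $U^\perp$. The stabilizer of $U$ in $\s{Spin}_7$ preserves this form up to sign, so it preserves a line of $U$. It is therefore not transitive on the unit sphere of $U$, and $\s S^4_{4-4\tau}$ is not an orbit.
\end{proof}

\begin{remark}\label{rem:cp2}
The last row of Table~\ref{tab:3} can be verified directly. The choice $z=\frac1{\sqrt3}(\bl,\bj,1)$ gives the point
\[
p=\frac13\begin{pmatrix}1&\bj\bl&\bl\\-\bj\bl&1&\bj\\-\bl&-\bj&1\end{pmatrix}\in\O\s P^2.
\]
Its entries off the diagonal are orthogonal to $\C$, so $\langle p,x\rangle=\frac13\tr x=\frac13$ for all $x\in\C\s P^2$. Hence $\C\s P^2$ lies in the geodesic sphere about $p$ of radius $\arccos(1/\sqrt3)$. It is totally geodesic there because it is totally geodesic in $\O\s P^2$.

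In the proof of \cite[Lemma~7.1]{ORV} this case is discarded by the following assertion: if $u,v$ span a totally real plane of $\C\s P^2$ and $w\perp u,v$, then $\sec(u,w)=\sec(v,w)=4\sec(u,v)$. However, for orthonormal $u,v$ and $w=\bi u$ one has $\sec(v,w)=\sec(u,v)$. The omission does not affect Theorems~\ref{th:1} and~\ref{th:2}.
\end{remark}

\end{document}
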